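\documentclass[aps,prl,preprint,floatfix]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Correlated Disorder and Information Capacity under the Octahedron Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A local rule limits the information that a structure can hold. Some rules leave a finite entropy at every site, while others admit only a single crystal structure. Correlated disorder arises when a rule excludes many arrangements without selecting one \cite{Keen}. In a recent perspective, Goodwin argued from examples that such disorder can be controlled through a few simple ingredients, that these ingredients recur across different chemistries, and that the information they leave free might be put to use \cite{Goodwin}. To design with a given ingredient, however, one would like to know every kind of disorder it permits, and how many structures obey it.

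Here we answer both questions for the ingredient that links Prussian blue analogues (PBAs) \cite{Simonov}, defective half-Heusler thermoelectrics \cite{Roth} and disordered rocksalts \cite{Brunel}. It is the \emph{octahedron rule}, a form of local electroneutrality: every octahedron of a face-centred cubic (fcc) lattice contains the same number $m$ of vacancies, or of minority atoms. The case $m=1$ describes carbides such as V$_6$C$_5$ \cite{Venables}, $m=2$ describes PBAs, and $m=3$ describes LiFeO$_2$. The classical theory of the rule shows that scattering is confined to the curved surface $\cos\pi h+\cos\pi k+\cos\pi l=0$ \cite{Sauvage,DeRidder}. This surface remains the reference for interpreting experiments and simulations \cite{Thompson,Eremenko}. For $m=3$ the rule also gives the ground states of the fcc Ising antiferromagnet at $J_2=J_1/2$, where Balla, Iqbal and Penc constructed stacked states and enumerated finite clusters numerically \cite{Balla}. To our knowledge there has been no general classification of the disorder allowed, nor an asymptotic count.

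What does the classical theory leave out? It never uses the fact that occupancies are integers. In tiling theory, integrality is known to force a counting rule to hold for dilated copies of its cluster \cite{Tijdeman,Kari,Greenfeld}, and hence to confine spectra to finitely many planes \cite{Kari,Bhattacharya}. We borrow this dilation argument and obtain three results. First, the scattering of an exact solution lies on fourteen straight lines, and intensity elsewhere is bounded by the density of violated octahedra. Second, a single domain can show exactly four types of diffuse scattering. Third, a periodic cube of $n^3$ unit cells has $3^{n/2+o(n)}$, $3^{n+o(n)}$ or $4^{n+o(n)}$ solutions for $m=1,2,3$.

\section{Geometric control over correlated disorder}

We write the fcc lattice as $A=\{\br=(x,y,z)\in\mathbb{Z}^3: x+y+z\ \text{even}\}$, so that the cubic cell has edge 2. The odd points $\bo$ are the centres of the octahedra. Let $c(\br)=1$ for a vacancy and $c(\br)=0$ otherwise. For odd $p$, put
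\begin{equation}
S_p(\bo)=\sum_{\mathbf{e}=\pm\mathbf{e}_x,\pm\mathbf{e}_y,\pm\mathbf{e}_z}c(\bo+p\mathbf{e}).
\end{equation}
The rule is $S_1(\bo)=m$ for all $\bo$. Exchanging the two species lets us assume $m\in\{1,2,3\}$.

An \emph{ensemble} is a translation-invariant probability distribution on configurations, with vacancy density $\rho=m/6$. An individual crystal is included by averaging over its translates. The occupational scattering is the measure $\nu$ on the Brillouin zone defined by
\[
\E[c(\br)c(\mathbf{0})]-\rho^2=\int e^{i\bq\cdot\br}\,d\nu(\bq),
\]
where $\bq=(\alpha,\beta,\gamma)$ is $\pi$ times the Miller indices. Point masses of $\nu$ are Bragg peaks additional to those of the parent lattice. Its continuous part is the diffuse scattering.

Two geometric facts will be used throughout. Each $(111)$ \emph{layer} $x+y+z=2\ell$ divides into three sublattices, labelled by $x-y$ modulo 3. An octahedron consists of two triangles in adjacent layers, and each triangle has one site in each sublattice. Hence:
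\begin{quote}
(F1) A fully vacant sublattice supplies exactly one vacancy to every octahedron that touches its layer.
\end{quote}
Each $(1\bar10)$ plane $x-y=k$ is a rectangular net with generators $(1,1,0)$ and $(0,0,2)$. We call it a \emph{checkerboard} if $c$ alternates along both generators. An octahedron consists of three pairs of sites in consecutive planes, each pair separated by a generator. Hence:
\begin{quote}
(F2) A checkerboard supplies exactly one vacancy to every octahedron that touches its plane.
\end{quote}
These facts give four families of solutions, in which all unspecified sites are occupied.
\begin{enumerate}
\item[(I)] Vacate $m_\ell$ sublattices of layer $\ell$, where $m_\ell+m_{\ell+1}=m$.
\item[(II)] Place checkerboards on the planes $x-y=k$ for $k$ in $m$ residue classes modulo 3.
\item[(III)] Place checkerboards on the planes $x-y\equiv0\pmod 3$. Then vacate one of the sublattices $x-y\equiv\pm1$ in every second layer ($m=2$) or in every layer ($m=3$).
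\item[(IV)] For $m=3$, place checkerboards on all planes with $x-y$ even and on all planes with $x+y$ odd.
\end{enumerate}
The choice of sublattices in each layer is free, as is the phase of each checkerboard. Simple stackings such as (I) and (II) are familiar \cite{Venables,Balla}, and we do not claim them as new. The work lies in showing that no other type of diffuse scattering is possible.

\subsection*{Where scattering can appear}

Our first result applies whether or not the rule is obeyed exactly. Put $f_p(\bq)=2(\cos p\alpha+\cos p\beta+\cos p\gamma)$, so that $\mathrm{Var}\,S_p=\int f_p^2\,d\nu$. Let $\LL$ be the union of the lines
\begin{equation}\label{lines}
\bq=(t,\ t+\tfrac{2\pi}{3},\ t-\tfrac{2\pi}{3}),\qquad \bq=(t,\ \pi-t,\ \tfrac{\pi}{2})\qquad(t\in\mathbb{R})
\end{equation}
and their images under cubic symmetry. Modulo the reciprocal lattice there are fourteen: two along each $\langle111\rangle$ axis and one along each $\langle110\rangle$ axis.

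\begin{theorem}\label{t1}
Let $\varepsilon$ be the probability that a given octahedron violates the rule. Then
\begin{equation}\label{ineq}
\int f_1^2\,d\nu\le 6m\varepsilon,\qquad \int f_5^2\,d\nu\le 504\,m\varepsilon .
\end{equation}
The common zeros of $f_1$ and $f_5$ are exactly $\LL$. Thus $\nu$ is carried by $\LL$ when $\varepsilon=0$, and any closed set $C$ disjoint from $\LL$ has $\nu(C)\le510\,m\varepsilon/\min_C(f_1^2+f_5^2)$.
\end{theorem}

\begin{proof}
Let $F_p$ be the operator that sums a function on $\mathbb{Z}^3$ over the six shifts $p\mathbf{e}$, and put $D=S_1-m$. Shifts commute, so $F_1^5\equiv F_5\pmod5$. Applying this to $c$ gives $S_5\equiv6^4m+F_1^4D$, that is,
\begin{equation}
S_5-m\equiv F_1^4D\pmod5 .
\end{equation}
The operator $F_1^4$ involves the 85 endpoints of four-step walks on $\mathbb{Z}^3$. The origin has coefficient $90\equiv0$. So $S_5(\bo)-m$ is a multiple of 5 unless one of 84 specified octahedra is violated. Since $S_5-m\ge-3$, it follows that $\Pr(S_5<m)\le84\varepsilon$. Also $\Pr(S_1<m)\le\varepsilon$.

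For either value of $p$, the variable $Y=S_p-m$ lies in $[-m,6-m]$ and has mean zero. Its positive and negative parts $Y_\pm$ therefore have equal means, and
\[
\E Y^2\le(6-m)\,\E Y_++m\,\E Y_-=6\,\E Y_-\le6m\Pr(Y<0).
\]
This proves (\ref{ineq}).

Now write $(u,v,w)=(2\cos\alpha,2\cos\beta,2\cos\gamma)$ and $\sigma=uv+vw+wu$. When $f_1=u+v+w=0$, the sum of the cubes is $3uvw$ and the sum of the fifth powers is $-5\sigma uvw$. Since $2\cos5\alpha=u^5-5u^3+5u$,
\begin{equation}
f_5=-5\,uvw\,(\sigma+3)\qquad\text{wherever }f_1=0 .
\end{equation}
If $uvw=0$, one cosine vanishes and the other two are opposite. This gives the second family in (\ref{lines}). If $\sigma=-3$, then $u,v,w$ are the roots of $X^3-3X=uvw$. Setting $X=u$ shows that $uvw=2\cos3\alpha$, so the roots are $2\cos\alpha$ and $2\cos(\alpha\pm2\pi/3)$. This gives the first family.
\end{proof}

None of the lines can be removed, because independent random choices in (I) and (II) spread intensity along all of them in the various orientations. The linear dependence on $\varepsilon$ is also optimal. To see this, take an exact solution and redraw each site independently with probability $\delta$, at density $\rho$. Then $\varepsilon\le6\delta$, and a flat background of weight $\rho(1-\rho)(2\delta-\delta^2)$ appears.

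The second inequality can be tested directly. In terms of the symmetry-averaged Warren--Cowley parameters $g(\br)$, it reads
\begin{equation}\label{wc}
(1-\rho)\,[\,1+4g(5,5,0)+g(10,0,0)\,]\le504\,\varepsilon .
\end{equation}
It also has a thermodynamic consequence. Give each octahedron the energy $J(S_1-m)^2$ with $J>0$, as in the electroneutrality term of the PBA model \cite{Simonov}.

\begin{corollary}
Every ensemble has entropy per site $s\le\varepsilon\ln(6e/\varepsilon)$, in units of $k_{\rm B}$. An ensemble that minimises the free energy at temperature $T$ and density $\rho$ has $\varepsilon\le6e\exp(-J/k_{\rm B}T)$.
\end{corollary}

\begin{proof}
The value $c(\bo+\mathbf{e}_z)$ is fixed by $D(\bo)$ and five sites of smaller $z$. A configuration in a cube is thus determined by $D$ and a boundary shell. The variable $D$ vanishes with probability $1-\varepsilon$ and has six other values, so
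\[
s\le-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)+\varepsilon\ln6\le\varepsilon\ln(6e/\varepsilon).
\]
A periodic solution has zero free energy. A minimiser therefore satisfies $J\varepsilon\le k_{\rm B}Ts$, which gives the second bound.
\end{proof}

The intensity at any fixed distance from $\LL$ thus vanishes exponentially on cooling. Gaussian and mean-field approximations miss this behaviour, since their intensity depends only on $f_1$ and is constant over the classical surface.

\subsection*{Which kinds of disorder can coexist}

Our second result concerns a single domain, by which we mean an ergodic ensemble. Every ensemble is a mixture of these.

\begin{theorem}\label{t2}
In an ergodic ensemble obeying the rule, any diffuse scattering consists of rods, whose directions form one of the following sets:
\begin{enumerate}
\item[(I)] one $\langle111\rangle$ axis;
\item[(II)] one $\langle110\rangle$ axis;
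\item[(III)] a $\langle111\rangle$ axis and a perpendicular $\langle110\rangle$ axis, with $m=2$ or $3$;
\item[(IV)] two perpendicular $\langle110\rangle$ axes, with $m=3$.
\end{enumerate}
Every case listed occurs.
\end{theorem}

We use standard ergodic theory \cite{Glasner}. For a function $X$ of the configuration, $X(\br)$ denotes its translate, and its spectral measure $\nu_X$ is the Fourier transform of its autocorrelation. Functions with mutually singular spectral measures are orthogonal. The eigenfunctions of translation have constant modulus, and they generate a $\sigma$-algebra $\K$, the Kronecker factor. The $\K$-measurable functions in $L^2$ are exactly those with pure point spectral measure, and the functions orthogonal to them are those with continuous spectral measure. Statements about configurations hold almost surely, and all lines and planes below have rational orientation.

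\begin{proof}
Families (I)--(IV), with independent uniform choices and a random origin, realise every case. For (I) take $(m_0,m_1)=(1,0)$, $(1,1)$ or $(1,2)$. The converse takes four steps.

\emph{Step 1: separating the directions.} By a \emph{direction} $j$ we mean one of the ten axes $\langle111\rangle$ and $\langle110\rangle$. Let $\Lambda_j$ be the lattice of translations perpendicular to $j$ that preserve the three sublattices, or a checkerboard, respectively. For $[111]$ its generators are $(1,1,-2)$ and $(2,-1,-1)$. For $[1\bar10]$ they are $(1,1,\pm2)$.

By (\ref{lines}), a wave on a line of $\LL$ parallel to $j$ is invariant under $\Lambda_j$. In the $\langle111\rangle$ case it sums to zero over the three sublattices of each layer. In the $\langle110\rangle$ case it changes sign under each generator of the rectangular net.

Write $c=c(\mathbf{0})$ and $\kappa=\E(c\,|\,\K)$. Let $\psi_j$ be the mean of $c-\kappa$ over translations in $\Lambda_j$, so that $|\psi_j|\le1$. This averaging projects onto finitely many lines parallel to $j$. The lines of $\LL$ in other directions meet these in finitely many points, which carry no continuous weight. Theorem~\ref{t1} therefore gives
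\begin{equation}\label{decomp}
c=\kappa+\sum_j\psi_j ,
\end{equation}
where $\nu_{\psi_j}$ is the diffuse scattering on the lines parallel to $j$. The field $\psi_j(\br)$ inherits the properties of the waves just described.

\emph{Step 2: no site is disordered in two directions.} Let $X$ and $X'$ be bounded and invariant under non-parallel plane lattices $\Lambda$ and $\Lambda'$. Let $\I$ be the $\sigma$-algebra of events invariant under $\Gamma=\Lambda+\Lambda'$. The mean of $X'$ over $\Lambda$ is invariant under both lattices, and so equals $\E(X'|\I)$. Hence
\begin{equation}\label{indep}
\E[XX']=\E\big[\E(X|\I)\,\E(X'|\I)\big]=\sum_\chi\E[X\chi]\,\E[X'\bar\chi].
\end{equation}
Here $\chi$ runs over an orthonormal basis of $L^2(\I)$ consisting of eigenfunctions. This basis is finite because $\Gamma$ has finite index in $A$ and the ensemble is ergodic. In particular $\I\subset\K$.

For $i\ne j$, take $X=\psi_i(\br)\psi_i$ and $X'=\psi_j(\br)\psi_j$. As a function of $\br$, $\E[X\chi]$ is the Fourier transform of a measure that is absolutely continuous with respect to $\nu_{\psi_i}$. The same holds for $\E[X'\bar\chi]$ and $\nu_{\psi_j}$. So the spectral measure of $\psi_i\psi_j$ is absolutely continuous with respect to the convolution $\nu_{\psi_i}*\nu_{\psi_j}$.

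This convolution is carried by finitely many planes parallel to both $i$ and $j$. It gives no weight to any line. Indeed, a line is transverse to at least one of the two directions, say $i$. Each of its translates then meets the support of the continuous measure $\nu_{\psi_i}$ in a finite set. We conclude that
\begin{quote}
($*$) $\psi_i\psi_j$ is orthogonal to every function whose spectral measure is carried by countably many lines.
\end{quote}

We now use the identity $c^2=c$. By (\ref{decomp}),
\begin{equation}\label{bool}
0=(\kappa^2-\kappa)+(2\kappa-1)\sum_a\psi_a+\sum_a\psi_a^2+2\sum_{a<b}\psi_a\psi_b .
\end{equation}
Multiply by $\psi_i\psi_j$ and take the expectation. The first term has pure point spectrum. Each $(2\kappa-1)\psi_a$ has its spectrum on countably many lines, since multiplication by an eigenfunction translates a spectrum. Each $\psi_a^2$ is $\Lambda_a$-invariant, so its spectrum lies on finitely many lines. By ($*$), none of these terms contributes.

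In the last sum, a pair sharing exactly one index with $\{i,j\}$ gives a term of the form $\E[\psi_i^2\cdot\psi_b\psi_j]$, which also vanishes by ($*$). For a disjoint pair, note that no four directions are coplanar. Any two span a $\{100\}$, $\{110\}$, $\{111\}$ or $\{112\}$ plane, and these contain two, three, three and two directions respectively. The planes carrying the spectra of $\psi_a\psi_b$ and $\psi_i\psi_j$ therefore meet in finitely many lines, and the two products are orthogonal. Only $\{a,b\}=\{i,j\}$ remains, so
\begin{equation}\label{disjoint}
\E[\psi_i^2\psi_j^2]=0\qquad(i\ne j).
\end{equation}

\emph{Step 3: active planes.} Call a site $\br$ \emph{$j$-active} if $\E(\psi_j(\br)^2|\K)>0$. Elsewhere $\psi_j(\br)=0$. By ergodicity, $j$-active sites exist whenever $\psi_j\ne0$.

The square $\psi_j^2$ is invariant under $\Lambda_j$ in the $\langle111\rangle$ case, and under the whole rectangular net in the $\langle110\rangle$ case. Let $\Gamma_{ij}$ be the sum of these lattices for $i$ and $j$. Equations (\ref{indep}) and (\ref{disjoint}) give $\E(\psi_i^2|\I)\,\E(\psi_j^2|\I)=0$ for the corresponding $\I\subset\K$. Thus:
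\begin{quote}
($**$) No coset of $\Gamma_{ij}$ contains both an $i$-active site and a $j$-active site.
\end{quote}
At a $j$-active site we therefore have $c=\kappa+\psi_j$. Here $0<\kappa<1$, because $\kappa(1-\kappa)$ is the conditional variance of $c$. So $\psi_j\ne0$ at this site, and the site is vacant exactly when $\psi_j>0$.

For a $\langle110\rangle$ direction, it follows that a plane is active as a whole, and that an active plane is a checkerboard. Given $\K$, it has at most two states.

For a $\langle111\rangle$ direction, each active sublattice is fully vacant or fully occupied. The three values of $\psi_j$ in a layer sum to zero. An active layer thus has two or three active sublattices, of which at least one is vacant and at least one occupied. The number that are vacant equals the sum of their $\kappa$ values, and so is fixed by $\K$. Given $\K$, the active sites of a layer therefore have at most three states, and at most two if only two sublattices are active.

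\emph{Step 4: pairs of directions.} Up to cubic symmetry there are five pairs. The generators listed above give the following lattices.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
$i,\ j$ & $\Gamma_{ij}$\\
\hline
$[1\bar10],\ [01\bar1]$ & $A$\\
$[111],\ [110]$ & $A$\\
$[111],\ [11\bar1]$ & $x-y\equiv0\pmod3$\\
$[111],\ [1\bar10]$ & $x-y\equiv0\pmod3$\\
$[110],\ [1\bar10]$ & $x-y\equiv0\pmod2$\\
\hline
\end{tabular}
\end{center}
Statement ($**$) excludes the first two pairs. It also excludes the third, since each direction would need two of the three cosets. Coexisting directions are therefore perpendicular. No three of the ten directions are mutually perpendicular, so at most two coexist.

For the fourth pair, some octahedron touches both an active layer and an active checkerboard. By (F1) and (F2), it contains two vacancies, and ($**$) shows that they are distinct. Hence $m\ge2$.

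For the fifth pair, let $d(x,y)$ be the mean of $c$ along a column parallel to $z$. This averaging selects wavevectors with $\gamma=0$. The only such points of $\LL$ are $(\pm2\pi/3,\pm2\pi/3,0)$, $(\pm\pi/2,\pi,0)$ and $(\pi,\pm\pi/2,0)$. So
\[
d(x,y)=\rho+G(x-y)+G'(x+y)+V(x,y),
\]
where $G$ and $G'$ have period 3 and mean zero, and $V$ comes from the last four points. On a checkerboard $x-y=k$ we have $d(k+t,t)=1/2$ for all $t$. Along this line, $G'$ runs through its three values, while $V$ has period 4 and mean zero. It follows that $G'=0$ and $\rho+G(k)=1/2$. A checkerboard in the other orientation likewise gives $G=0$. Hence $\rho=1/2$ and $m=3$.
\end{proof}

In particular, no single domain that obeys the rule can give non-zero diffuse scattering with cubic symmetry.

A solution without diffuse scattering need not be periodic. Choose $\tau$ irrational and generic phases with $\theta_1+\theta_2+\theta_3=0$. With braces denoting fractional parts, set
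\[
Q=\{\theta_1+\tau(x-y)\}+\{\theta_2+\tau(y-z)\}+\{\theta_3+\tau(z-x)\}.
\]
Then $Q$ takes only the values 1 and 2, an observation we take from Ref.~\cite{Kari}. Define $c$ by $2c-1=(-1)^{(x+y+z)/2}(2Q-3)$. After expansion, each term on the right cancels in pairs on every octahedron, as in (F2). This gives an incommensurate solution with $m=3$.

\subsection*{How much information can be stored}

Our third result counts all solutions, including those outside the four families. Let $N_m(n)$ be the number in a periodic cube of $n\times n\times n$ unit cells, which contains $4n^3$ sites.

\begin{theorem}\label{t3}
As $n\to\infty$ through multiples of $6$,
\begin{equation}
N_1(n)=3^{\,n/2+o(n)},\qquad N_2(n)=3^{\,n+o(n)},\qquad N_3(n)=4^{\,n+o(n)} .
\end{equation}
\end{theorem}

We need two standard facts about a stationary sequence with finitely many values \cite{Glasner}. The entropy rate of a mixture of such sequences is the average of their entropy rates. The rate is also unchanged by conditioning on an invariant $\sigma$-algebra of zero entropy, such as $\K$.

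\begin{proof}
The cube has $\lambda_jn$ inequivalent planes normal to $j$, where $\lambda_j=1$ for $\langle111\rangle$ and $\lambda_j=2$ for $\langle110\rangle$. Family (I) supplies $3^{n/2}$ solutions for $m=1$ and $3^n$ for $m=2$. Family (II) supplies $2^{2n}$ for $m=3$. These are the lower bounds.

For the upper bounds, we first encode a solution by ten sequences. For each $i\ne j$, choose a vector in $\Lambda_i$ that is not perpendicular to $j$. Let $P_j$ be the product of the nine finite-difference operators along these vectors. It removes constants and every wave on a line of $\LL$ not parallel to $j$. By Theorem~\ref{t1}, the bounded integer field $P_jc$ is therefore $\Lambda_j$-invariant. On each plane normal to $j$ it is described by two or three integers. Reading these at successive multiples of a lattice vector that advances by one plane gives a sequence $W_j$. This sequence has finitely many possible values, and each term depends on boundedly many sites.

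On the lines of $\LL$ parallel to $j$, the Fourier multiplier of $P_j$ vanishes at only finitely many points. These points are rational multiples of $2\pi$ and do not depend on $n$. Two solutions with the same ten sequences thus differ by a function that is periodic under a fixed three-dimensional lattice and takes values in $\{-1,0,1\}$. The number of such functions is bounded.

Let $\mu_n$ be the uniform ensemble of solutions in the cube, and let $H_{j,R}(\mu)$ be the entropy of $R$ consecutive terms of $W_j$ in an ensemble $\mu$. Subadditivity of entropy gives
\[
\ln N_m(n)\le O(1)+\sum_j\lceil\lambda_jn/R\rceil\,H_{j,R}(\mu_n).
\]
Pass to a subsequence that attains the upper limit of $n^{-1}\ln N_m(n)$ and along which $\mu_n$ converges weakly. The limit $\mu$ is an ensemble obeying the rule, and $H_{j,R}(\mu_n)\to H_{j,R}(\mu)$ for each fixed $R$. Letting $R\to\infty$, we obtain
\begin{equation}\label{rate}
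\limsup_n\frac{\ln N_m(n)}{n}\le\Sigma(\mu)=\sum_j\lambda_jh_j(\mu),
\end{equation}
where $h_j$ is the entropy rate of $W_j$. Since $\Sigma(\mu)$ is the average of $\Sigma$ over the ergodic components of $\mu$, it suffices to bound $\Sigma$ for ergodic ensembles.

For these, (\ref{decomp}) gives $P_jc=P_j\kappa+P_j\psi_j$. Given $\K$, any $R$ consecutive terms of $W_j$ are determined by the states of the $j$-active sites in $R+O(1)$ planes. Let $a_j$ be the fraction of planes that are $j$-active. By Step 3, $h_j\le a_j\ln2$ for a $\langle110\rangle$ direction and $h_j\le a_j\ln3$ for a $\langle111\rangle$ direction. Without diffuse scattering, $\Sigma=0$. Otherwise Theorem~\ref{t2} leaves four cases.

\emph{Type (I).} Here $\Sigma\le\ln3$. For $m=1$, (F1) prevents adjacent layers from both being active, so $\Sigma\le\frac12\ln3$.

\emph{Type (II).} By (F2), at most $m$ of any three consecutive planes are active. Hence $\Sigma\le\frac{2m}{3}\ln2$.

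\emph{Type (III).} By ($**$), the active checkerboards lie in one residue class modulo 3, and each active layer has only two active sublattices. Hence $\Sigma\le(\frac23+1)\ln2$. For $m=2$, adjacent layers cannot both be active, since an octahedron touching both and an active checkerboard would contain three vacancies. In that case $\Sigma\le(\frac23+\frac12)\ln2$.

\emph{Type (IV).} By ($**$), each direction is active on planes of only one parity. Hence $\Sigma\le2\ln2$.

Since $2^{2/3}<3^{1/2}$ and $2^{7/6}<2^{4/3}<3$, the largest of these bounds are $\frac12\ln3$, $\ln3$ and $2\ln2$ for $m=1,2,3$. They match the lower bounds.
\end{proof}

An exactly electroneutral PBA can therefore store $n\log_23+o(n)$ bits in $4n^3$ sites. Choosing one sublattice in each layer attains this capacity to leading order, and no cleverer encoding improves the leading term.

This small freedom is still enough to change the micropore network, which forms wherever vacancies are nearest neighbours \cite{Simonov}. For $m=2$, family (I) with $(m_0,m_1)=(1,1)$ joins each vacancy to just one other in each adjacent layer, giving isolated channels. With $(m_0,m_1)=(2,0)$ it gives isolated honeycomb sheets.

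Family (II) can give a three-dimensional network. Place checkerboards on the planes $k\equiv0,1\pmod3$, and let $\phi(k)$ be the parity of $\ell$ at the vacancies of plane $k$. Planes $3t$ and $3t+1$ form zigzag chains, which run along $[11\bar2]$ if their parities agree and along $[112]$ otherwise. If $\phi(3t+1)=\phi(3t+3)$ for all $t$, every vacancy also has a link across the intervening vacancy-free plane. The network is then connected whenever both chain directions occur, because $(1,1,\pm2)$ generate the vacancy lattice of each plane. One binary choice remains free for each pair of planes. So disordered, exactly electroneutral PBAs exist with one-, two- and three-dimensional pore networks.

\section{Outlook and remaining challenges}

These results change how a familiar measurement should be read. A curved sheet of diffuse intensity is commonly taken as the signature of the octahedron rule. It does show that the rule is favoured, but by Theorem~\ref{t1} it also proves that the rule is broken at a finite density of octahedra. The same is true of any extensive configurational entropy. In PBAs, half-Heuslers and binary rocksalts alike, control over three-dimensional correlated disorder must therefore include control over the violations. The exact rule offers a different resource: very little information, with each symbol repeated across an entire plane.

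Several problems remain open. The constant in (\ref{wc}) is unlikely to be sharp. For a PBA with no correlations at the two separations involved it gives only $\varepsilon\ge1/756$, so a better constant would make it a more useful experimental test. Theorem~\ref{t2} classifies the diffuse scattering and the planes responsible for it, but it does not list every ordered background, and the incommensurate example shows that such a list would have to go beyond periodic structures. We have also treated only binary occupancies on a rigid lattice. The centrosymmetry term of the PBA model, atomic relaxations and mixtures of several cation charges all lie outside our analysis.

Finally, the classification gives a definite setting for the transitions between disordered states that Goodwin calls responsive disorder \cite{Goodwin}. For $m=2$ there are exactly three types of diffuse scattering to move between, and their representatives include pore networks of different dimensionality. Whether strain or guest uptake can drive a PBA from one to another is a question for experiment.

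\end{document}
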